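\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\cla}{\mathrm{cla}}
\newcommand{\BMS}{\mathrm{BMS}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
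\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\et}{\text{\'et}}

\title{\textbf{\large THE MOTIVIC FILTRATION UP TO FACTORIALS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen both parts of the theorem of Elmanto--Morrow and Bouis relating the motivic cohomology of quasi-compact quasi-separated schemes to their algebraic $K$-theory. After inverting $(d-1)!$, the motivic filtration is complete on every such scheme of Krull dimension~$d$, whatever its valuative dimension. With no hypothesis on the dimension, the Adams decomposition holds integrally up to the Todd denominators, and these are optimal. We also show that completeness can fail in infinite dimension, even when motivic cohomology is bounded.
\end{abstract}

\tableofcontents

\section{Introduction}

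The algebraic $K$-theory of a scheme should be assembled from its motivic cohomology, much as the topological $K$-theory of a space is assembled from its singular cohomology \cite{Bei87}. For arbitrary quasi-compact quasi-separated (qcqs) schemes, this expectation was realised by Elmanto and Morrow over a field \cite{EM23}, and by Bouis in general.

\begin{theorem}[{\cite[Theorem C]{Bou24}}]\label{thm:Bouis}
There is a finitary Nisnevich sheaf of $\mathbb{N}$-indexed filtrations $\Fil^\star\K$ on the non-connective $K$-theory of qcqs schemes $X$, with graded pieces $\Z(i)^{\mot}[2i]$, such that:
\begin{enumerate}
\item if $X$ has finite valuative dimension, then $\Fil^\star\K(X)$ is complete and the Atiyah--Hirzebruch spectral sequence converges;
\item rationally, the spectral sequence degenerates, and $\K_n(X)_{\Q}\cong\bigoplus_{i\geq0}\mathrm{H}^{2i-n}_{\mot}(X,\Q(i))$.
\end{enumerate}
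\end{theorem}

This article concerns the hypothesis in (1) and the rational coefficients in (2).

The valuative dimension appears in (1) because it bounds the dimension of the cdh topos \cite{EHIK21}. It also governs the non-noetherian Weibel vanishing theorem of Kelly--Saito--Tamme \cite{KST24}. Outside the noetherian case it can be far larger than the Krull dimension. For instance, if $F/k$ is a field extension of infinite transcendence degree, then $k+tF[\![t]\!]$ has Krull dimension one and infinite valuative dimension. Bouis and Kundu \cite{BK25} obtained bounds independent of the valuative dimension under a regularity hypothesis, namely for ind-smooth schemes over valuation rings. Our first result assumes only a bound on the Krull dimension.

\begin{theoremintro}[Completeness in finite Krull dimension; see Section~\ref{ss:proof}]\label{thm:A}
Let $d\geq1$, let $X$ be a qcqs scheme of Krull dimension at most $d$, and set $N=(d-1)!$. Then for every $i>d$, the spectrum $\Fil^i\K(X)[\tfrac1N]$ is $(i-d)$-connective, and
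$$\mathrm{H}^j_{\mot}(X,\Z(i))[\tfrac1N]=0\quad\text{for } j>i+d.$$
If $X$ is henselian local, these groups vanish for all $j>i$. In particular, the filtration $\Fil^\star\K(X)[\tfrac1N]$ is complete and its spectral sequence converges strongly. For $d\leq2$, all of this holds integrally.
\end{theoremintro}

We do not know whether inverting $N$ is necessary when $d\geq3$. The restriction comes from a single step, Lemma~\ref{lem:key}. On the other hand, some bound on the dimension is needed: for each integer $N\geq1$, there is a ring whose motivic filtration is still incomplete after inverting $N$ (Example~\ref{ex:Taylor}).

Our second result is the optimal integral form of (2). For $r\geq0$, consider the Todd denominator
$$T_r:=\prod_{p\text{ prime}}p^{\lfloor r/(p-1)\rfloor},\qquad\text{so that}\quad(T_0,T_1,T_2,T_3,T_4)=(1,2,12,24,720).$$

\begin{theoremintro}[Integral Adams decomposition; see Section~\ref{ss:singular}]\label{thm:B}
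For all $i,r\geq0$, there are maps of presheaves of spectra on qcqs schemes
$$\Fil^i\K/\Fil^{i+r+1}\K\xrightarrow{\ \mathrm{ch}\ }\bigoplus_{a=0}^r\Z(i+a)^{\mot}[2i+2a]\xrightarrow{\ \mathrm{td}\ }\Fil^i\K/\Fil^{i+r+1}\K$$
whose composites in both orders are homotopic to multiplication by $T_r$. The restriction of the component $\mathrm{ch}_a$ to $\Fil^{i+a}\K/\Fil^{i+r+1}\K$ is $T_a$ times the canonical projection.

The constant is optimal for all $i$ and $r$: if multiplication by an integer $m$ on $\Fil^i\K/\Fil^{i+r+1}\K$ factors through the middle term, then $T_r$ divides $m$.
\end{theoremintro}

Thus, on every qcqs scheme, the differential which raises the weight by $r$ is killed by $T_r$. The two theorems have the following consequences. The second one refines \cite[Theorem D\,(4)]{Bou24}, and extends to singular schemes, in a range, the Beilinson--Lichtenbaum comparison of \cite{BK25}.

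\begin{corollaryintro}[See Section~\ref{ss:proof}]\label{cor:C}
Let $X$, $d$ and $N$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}
\item Let $n\in\Z$ and $r=d+\max(n,0)$. There are natural homomorphisms
$$\K_n(X)[\tfrac1N]\rightleftarrows\bigoplus_{i=0}^r\mathrm{H}^{2i-n}_{\mot}(X,\Z(i))[\tfrac1N]$$
whose two composites are multiplication by $T_r$. If $X$ is noetherian, one need not invert $N$.
\item For every prime $p\geq d$ and all $i>d$ and $k\geq1$, there is a natural equivalence
$$\Z/p^k(i)^{\mot}(X)\simeq\big(L_{\mathrm{Nis}}\tau^{\leq i}\Z/p^k(i)^{\syn}\big)(X).$$
\end{enumerate}
\end{corollaryintro}

The numbers $T_r$ come from Adams' integrality theorem for the topological Chern character \cite{Ada61}. Haution \cite{Hau12} proved an analogue for Chow groups of varieties, away from the characteristic or in small codimension, and Merkurjev \cite{Mer10} bounded the differentials of the Brown--Gersten--Quillen spectral sequence. We use the description of connective $K$-theory as a quotient of algebraic cobordism \cite{Spi10}, and compute its homology in the manner of Hoyois \cite{Hoy15}. This is possible over $\Z$ thanks to the recent integral Hopkins--Morel theorem of Bachmann and Hopkins \cite{BH26}. On smooth schemes, the existence of $\mathrm{ch}$ is the expected consequence of their theorem. What we add is the two-sided inverse with the same constant, and the passage to singular schemes, for which we use the pro cdh topology of Kelly--Saito \cite{KS24}.

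Theorem~\ref{thm:A} is proved by induction on $d$. Let $A$ be a henselian local ring of dimension $d$, and let $t$ lie in its maximal ideal. We compare $A$ with $A/t$ by blowing up repeatedly until valuation rings appear. We have no bound on the dimension of these blowups, but their generic fibres always have dimension less than $d$. We therefore blow up two elements at a time, as in Tate's proof of acyclicity by Laurent coverings. The failure of Mayer--Vietoris for one such blowup can be read off from generic fibres, where the induction hypothesis confines it to a strip of width $d-1$ in the spectral sequence. At primes $p\geq d$, Theorem~\ref{thm:B} leaves no room for differentials in this strip, and the rigidity theorem of Clausen--Mathew--Morrow \cite{CMM21} then forces it to vanish. The formalism is an algebraic counterpart of continuous $K$-theory \cite{KST19}.

\subsection*{Notation}

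\textbf{Spectra.} A spectrum is \emph{$n$-connective} (resp.\ \emph{$n$-truncated}) if its homotopy groups vanish in degrees less than $n$ (resp.\ greater than $n$). Motivic complexes are graded cohomologically. For a square of spectra $F_\bullet$, with maps $F\to F_\pm\to F_0$, we write $\Theta F_\bullet$ for its total cofibre. The fibre of $F\to F_+\times_{F_0}F_-$ is then $\Theta F_\bullet[-2]$.

\smallskip\noindent\textbf{Rings.} Rings are commutative, and dimension means Krull dimension. A functor $F$ is \emph{finitary} if it commutes with filtered colimits of rings. We write $F(B,I)$ for the fibre of $F(B)\to F(B/I)$. Whether a pair $(B,I)$ is henselian depends only on the nonunital ring $I$, and this property passes to smaller ideals and to the radical \cite[Section~3]{CMM21}.

\smallskip\noindent\textbf{$K$-theory.} We set $\K^{(i)}:=\Q(i)^{\mot}[2i]$. There is a natural splitting $(\Fil^i\K)_{\Q}\simeq\bigoplus_{j\geq i}\K^{(j)}$ \cite[Theorem~4.1]{Bou24}. For $n\leq0$, the groups $\K_n$ of rings are invariant under nil ideals, and $\K_n(B,I)$ depends only on $I$ \cite[Chapter~XII]{Bas68}. Valuation rings have no negative $K$-groups \cite{KM21}.

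\section{The integral Adams decomposition}

In this section, we prove Theorem~\ref{thm:B}, first in the stable motivic homotopy category $\mathrm{SH}(\Z)$ and then on qcqs schemes. We fix $r\geq0$. For $a\geq1$, we set $\rho_a:=T_a/T_{a-1}$, which is an even integer.

\subsection{The homology of connective $K$-theory}

For $E\in\mathrm{SH}(\Z)$, write $E\{a\}:=\Sigma^{2a,a}E$ and $\pi(E):=\bigoplus_a\pi_{2a,a}E$. Let $f_a$ and $s_a$ denote the effective covers and the slices, and set $\kgl:=f_0\mathrm{KGL}$ and $\HZ:=s_0\mathrm{KGL}$. The Bott element $\beta$ identifies $\kgl\{a\}$ with $f_a\mathrm{KGL}$, which represents the classical filtration $\Fil^a_{\cla}\K$ on smooth $\Z$-schemes.

The spectrum $\HZ$ is also the zeroth slice of the sphere \cite{BEM25}. Hence a map from $\kgl\{a\}$ or $\HZ\{a\}$ to $\HZ\{a\}$ is determined by the image of the unit. Moreover, $\pi(\HZ)=\Z$ is concentrated in degree zero. We call an $\HZ$-module \emph{free} if it is a sum of modules $\HZ\{a\}$. Homotopy classes of linear maps between free modules are then the same as homomorphisms of the graded groups $\pi(-)$.

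Let $L$ be the Lazard ring. We use the Hopkins--Morel theorem in the following form.

\begin{theorem}[{\cite[Theorems 7.2 and 7.3]{BH26}}]\label{thm:BH}
For every $q\geq0$, the homomorphism $L\to\pi(\MGL)$ induces an equivalence $L_q\otimes\HZ\{q\}\simeq s_q\MGL$ in $\mathrm{SH}(\Z)$.
\end{theorem}

The standard orientation $\MGL\to\kgl$ is a map of $\mathbb{E}_\infty$-rings \cite{HJNTY}. It induces the homomorphism $\theta:L\to\Z[\beta]$ classifying $x+y-\beta xy$. The $\HZ$-algebra $\mathcal{H}:=\HZ\otimes\MGL$ is a free module, with $\pi(\mathcal{H})=\Z[b_1,b_2,\dots]$. The embedding $L\subset\pi(\mathcal{H})$ classifies the formal group law with exponential $x+\sum b_jx^{j+1}$. Let $d_j=p$ if $j+1$ is a power of a prime $p$, and $d_j=1$ otherwise.

\begin{lemma}\label{lem:generators}
After a change of the polynomial generators $b_j$, the elements $a_j:=d_jb_j$ are polynomial generators of $L$, and $\theta(a_j)=c_j\beta^j$ for integers $c_j$ with the following properties: $c_1=1$; if $j+1$ is prime, it does not divide $c_j$; and if $j+1$ is not prime, then $d_j$ divides $c_j$.
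\end{lemma}

\begin{proof}
By Lazard's theorem, the polynomial generators of $L$ in degree $j$ are the elements congruent to $\pm d_jb_j$ modulo decomposables. Choose one, say $a$, with the sign $+$. If $d_j=1$, take $a_j=a$. If $j+1=p^n$, let $v$ be the coefficient of $x^{j+1}$ in $[p](x)=\exp(p\log x)$. It is divisible by $p$ in $\pi(\mathcal{H})$, and congruent to $(p^{j+1}-p)b_j$ modulo decomposables. So $a_j:=p^ja-v$ is a generator of $L$ which is divisible by $p$ in $\pi(\mathcal{H})$. Replace $b_j$ by $a_j/d_j$. Now $\theta(v)=\pm\beta^{p-1}$ if $n=1$, and $\theta(v)=0$ if $n\geq2$. Finally, $\theta(a_1)=\pm\beta$, and we adjust the sign.
\end{proof}

\begin{proposition}\label{prop:homology}
There are classes $w_a\in\pi_{2a,a}(\HZ\otimes\kgl)$, for $0\leq a\leq r$, and a map
$$\sigma:\HZ\otimes\kgl\longrightarrow\bigoplus_{a=0}^r\HZ\{a\}$$
such that $w_0=1$, $\beta w_{a-1}=\rho_aw_a$, and $\sigma(w_a)$ is the unit of the summand $\HZ\{a\}$.
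\end{proposition}

\begin{proof}
Set $z_j:=a_j-c_ja_1^j$ for $2\leq j\leq r$, and let $M$ be the tensor product over $\MGL$ of the cofibres $\MGL/z_j$. Since $\theta(z_j)=0$, the orientation extends to a map $M\to\kgl$. The $z_j$ are part of a system of polynomial generators of $L$. So Theorem~\ref{thm:BH} shows that, for $0\leq q\leq r$, the slice $s_qM$ is a copy of $\HZ\{q\}$ generated by $a_1^q$. The cofibre of $M\to\kgl$ is therefore $(r+1)$-effective, and it suffices to define $\sigma$ on $\HZ\otimes M=\mathcal{H}/(z_2,\dots,z_r)$.

Let $J$ be the set of $2\leq j\leq r$ such that $j+1$ is not prime. For $j\in J$, we have $z_j=d_jb'_j$, where $b'_j:=b_j-(c_j/d_j)a_1^j$ is again a polynomial generator. The other $z_j$ are the elements
$$z_{p-1}=p\,b_{p-1}-c_{p-1}(2b_1)^{p-1}\in\Z[b_j:j\notin J],$$
for the odd primes $p\leq r+1$. Let $S$ be the quotient of $\Z[b_j:j\notin J]$ by these elements. After localising at a prime $\ell$, each $z_{p-1}$ with $p\neq\ell$ eliminates the variable $b_{p-1}$. At most one relation remains, and it has the form $\ell b_{\ell-1}-ub_1^{\ell-1}$ with $u$ a unit. It follows that the $z_{p-1}$ form a regular sequence with torsionfree successive quotients, and that $S_{(\ell)}$ agrees with $\Z_{(\ell)}[a_1,a_1^{\ell-1}/\ell]$ in degrees at most $r$. This includes $\ell=2$, as $a_1=2b_1$. So for $a\leq r$, the group $S_a$ is generated by $w_a:=a_1^a/T_a$. The images of these elements under the ring homomorphism $S\to\pi(\HZ\otimes\kgl)$ satisfy the required relations.

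The quotient $\mathcal{H}'$ of $\mathcal{H}$ by the $z_{p-1}$ is a free $\HZ$-module, with $\pi(\mathcal{H}')=S[b'_j:j\in J]$. Let $G\to\mathcal{H}'$ and $G_j\to\mathcal{H}$ be maps of free modules realising the inclusions of $S$ and of $\Z[b'_j]$. The product map $G\otimes\bigotimes_{j\in J}G_j\to\mathcal{H}'$ is an equivalence, where tensor products are over $\HZ$. Each map $G_j\to\mathcal{H}$ commutes up to homotopy with multiplication by $z_j$. Choosing such homotopies and multiplying the resulting squares, we get a map of $J$-cubes which is an equivalence at each vertex. On total cofibres, this gives
$$G\otimes\bigotimes_{j\in J}G_j/z_j\simeq\HZ\otimes M.$$
As $z_j=d_jb'_j$, each $G_j/z_j$ retracts onto its bottom summand $\HZ$. So $\HZ\otimes M$ retracts onto $G$. We define $\sigma$ by composing this retraction with the projection onto the summands of degree at most~$r$.
\end{proof}

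\subsection{The Chern character and its inverse}

\begin{lemma}\label{lem:pushout}
Let $u:U\to Y$ be a map in a stable $\infty$-category, $\rho$ be an integer, and $\iota:Y\to Y'$ be the pushout of $\rho:U\to U$ along $u$. There is a map $\tau:Y'\to Y$ with $\tau\iota=\rho$ and $2\iota\tau=2\rho$. If the Hopf element $\eta\in\pi_1\mathbb{S}$ acts by zero on $U$, then $\iota\tau=\rho$.
\end{lemma}

\begin{proof}
Let $\kappa:U\to Y'$ be the other structure map. Define $\tau$ by $\rho$ on $Y$ and by $u$ on $U$. Then $\tau\iota=\rho$. The map $\iota\tau-\rho$ vanishes on $Y\oplus U$, so it factors as $Y'\to U[1]\xrightarrow{\varepsilon}Y'$. We make these choices in the free stable $\infty$-category on an arrow. There, the mapping spectra from $U$ to $U$ and from $U$ to $Y$ are both the sphere spectrum $\mathbb{S}$, so the mapping spectrum from $U$ to $Y'$ is $\mathbb{S}$, generated by $\kappa$. Hence $\varepsilon$ is either $0$ or $\kappa\eta$.
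\end{proof}

For $E\in\mathrm{SH}(\Z)$, write $\overline{E}:=E/f_{r+1}E$. This is an exact functor of $E$.

\begin{proposition}\label{prop:SH}
There are maps $\mathrm{ch}:\overline{\kgl}\rightleftarrows\bigoplus_{a=0}^r\HZ\{a\}:\mathrm{td}$ whose two composites are $T_r$, and such that $\mathrm{ch}_a\circ\beta^a$ is $T_a$ times the projection $\overline{\kgl\{a\}}\to\HZ\{a\}$.
\end{proposition}

\begin{proof}
We define $\kgl$-modules $P_a$ with maps $e_a:\kgl\{a\}\to P_a$, by descending induction on $0\leq a\leq r$. Let $P_r=\kgl\{r\}$ and $e_r=\mathrm{id}$. Let $P_{a-1}$ be the pushout of
$$\kgl\{a-1\}\xleftarrow{\ \beta\ }\kgl\{a\}\xrightarrow{\ \rho_ae_a\ }P_a,$$
and let $e_{a-1}$ be the canonical map. Then $P_a$ is $a$-effective and $P_{a-1}/P_a\simeq\HZ\{a-1\}$. So for $0\leq a\leq r$, the slice $s_aP_0$ is a copy of $\HZ\{a\}$ generated by $e_a$. The relations of Proposition~\ref{prop:homology} give, step by step, a $\kgl$-linear map $P_0\to\HZ\otimes\kgl$ sending $e_a$ to $w_a$. Its composite with $\sigma$ is an equivalence on the slices $s_0,\dots,s_r$, and so induces an equivalence
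$$\overline{P_0}\simeq\bigoplus_{a=0}^r\HZ\{a\}.$$
We let $\mathrm{ch}$ be the map induced by $e_0$. The last assertion holds because $e_0\beta^a=T_ae_a$.

Now let $Y_a$ be the pushout of $\beta^a:\kgl\{a\}\to\kgl$ and $e_a:\kgl\{a\}\to P_a$. Then $Y_r=\kgl$ and $Y_0=P_0$. Moreover, $Y_{a-1}$ is the pushout of $\rho_a:P_a\to P_a$ along $P_a\to Y_a$. Lemma~\ref{lem:pushout} gives maps $\iota_a:\overline{Y_a}\rightleftarrows\overline{Y_{a-1}}:\tau_a$, and $\mathrm{ch}=\iota_1\cdots\iota_r$. Set $\mathrm{td}:=\tau_r\cdots\tau_1$. Then $\mathrm{td}\circ\mathrm{ch}=\rho_1\cdots\rho_r=T_r$.

We compute the other composite $\iota_1\cdots\iota_r\tau_r\cdots\tau_1$ from the inside out. The object $\overline{P_r}=\HZ\{r\}$ is $\Z$-linear, so $\iota_r\tau_r=\rho_r$. This integer is even, so each later $\iota_a\tau_a$ may be replaced by $\rho_a$. The composite is again $T_r$.
\end{proof}

\subsection{Singular schemes, and optimality}\label{ss:singular}

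\begin{lemma}\label{lem:extension}
There is an exact functor $\Phi$, from presheaves of spectra on smooth $\Z$-schemes to presheaves of spectra on qcqs schemes, with compatible equivalences
$$\Phi(\Fil^a_{\cla}\K/\Fil^b_{\cla}\K)\simeq\Fil^a\K/\Fil^b\K,\qquad0\leq a\leq b.$$
\end{lemma}

\begin{proof}
To define $\Phi$, left Kan extend to schemes of finite type over $\Z$, sheafify for the pro cdh topology, and left Kan extend to qcqs schemes. The right-hand side is a pro cdh sheaf on noetherian schemes \cite[Theorem~B]{Bou25}. So the filtered comparison map of \cite[Definition~3.22]{Bou24} induces compatible maps from left to right. By exactness, we may assume that $b=a+1$. The map is then an equivalence on schemes of finite type by \cite[Corollary~C]{Bou25}, and on all qcqs schemes because $\Z(a)^{\mot}$ is finitary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The motivic spectrum $\overline{\kgl}\{i\}$ represents $\Fil^i_{\cla}\K/\Fil^{i+r+1}_{\cla}\K$. We obtain $\mathrm{ch}$ and $\mathrm{td}$ by twisting Proposition~\ref{prop:SH} by $\{i\}$, passing to the represented presheaves, and applying $\Phi$.

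For optimality, evaluate at $\mathbb{C}$ and complete at a prime $p$. The complexes $\Z_p(j)^{\mot}(\mathbb{C})$ are copies of $\Z_p$ in degree zero, and $\K(\mathbb{C})^\wedge_p\simeq\mathrm{ku}^\wedge_p$ \cite{Sus84}. So $\Fil^i\K/\Fil^{i+r+1}\K$ becomes $(\tau_{\leq2r}\mathrm{ku}^\wedge_p)[2i]$. If multiplication by $m$ on this spectrum factors through a $\Z$-module, then $m$ times the canonical map $\mathrm{ku}\to\tau_{\leq2r}\mathrm{ku}^\wedge_p$ factors through $\Z\otimes\mathrm{ku}$. The class $\pm\beta^{p-1}$ is a coefficient of $[p](x)$, so it is divisible by $p$ in $\pi_*(\Z\otimes\mathrm{ku})$, as in Lemma~\ref{lem:generators}. Hence $m\beta^r$ is divisible by $p^{\lfloor r/(p-1)\rfloor}$ in $\Z_p\beta^r$.
\end{proof}

\section{Laurent squares}

In this section, we develop the local-to-global argument used for Theorem~\ref{thm:A}. We fix a ring $A$ and an element $t\in A$. For an $A$-algebra $B$, we write $B^h$ for its henselisation along $(t)$.

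Let $\mathcal{A}$ be the category of $A$-algebras $B$ such that $B[\tfrac1t]$ is ind-étale over $A[\tfrac1t]$. It is stable under filtered colimits. Ind-étale maps have zero-dimensional fibres, so
\begin{equation}\label{eq:dim}
\dim B^h[\tfrac1t]\leq\dim A[\tfrac1t]\qquad\text{for every }B\in\mathcal{A}.
\end{equation}

\subsection{Descent for one square}

\begin{definition}[Laurent square]
Let $B\in\mathcal{A}$, and let $f,g\in B$ generate an ideal which contains a power of $t$. The associated \emph{Laurent square} $B_\bullet$ consists of $B$ and the rings
$$B_+:=B[x]/(gx-f),\qquad B_-:=B[x^{-1}]/(g-fx^{-1}),\qquad B_0:=B[x^{\pm1}]/(gx-f).$$
Its \emph{generic fibre} is the square $R_\bullet:=B_\bullet^h[\tfrac1t]$.
\end{definition}

The rings $B_\pm$ are the two charts of the closed subscheme $Y\subseteq\mathbb{P}^1_B$ defined by $gx=f$. The morphism $Y\to\Spec(B)$ is an isomorphism outside $V(f,g)$, and in particular after inverting $t$. So all the rings $B_\bullet$ belong to $\mathcal{A}$.

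\begin{lemma}\label{lem:square}
Let $B_\bullet$ be a Laurent square. For a functor $F$ from rings to spectra, consider the natural map
$$\Theta F(B_\bullet^h,(t))\longrightarrow\Theta F(R_\bullet).$$
\begin{enumerate}
\item If $F$ is a finitary cdh sheaf, this map is an equivalence.
\item If $F=\K$, its cofibre is $3$-connective.
\end{enumerate}
\end{lemma}

\begin{proof}
For a qcqs $A$-scheme $Z$, let $F^c(Z)$ be the pushout of $F(Z/t)\leftarrow F(Z)\to F(Z[\tfrac1t])$. The cofibre of $F(B^h,(t))\to F(B^h[\tfrac1t])$ is $F^c(B^h)$. This agrees with $F^c(B)$, by Nisnevich excision and finitariness. So the cofibre in the statement is $\Theta F^c(B_\bullet)$. By Zariski descent, this is the suspension of the cofibre of $F^c(B)\to F^c(Y)$.

(1) The presheaf $F^c$ is a cdh sheaf, and vanishes on schemes on which $t$ is nilpotent. As $Y\to\Spec(B)$ is an abstract blowup with centre $V(f,g)$, the map $F^c(B)\to F^c(Y)$ is an equivalence.

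(2) For an animated ring $C$, the cofibre of $\K(C)\to\K(\pi_0C)$ is $3$-connective. Both $\K^c$ and $\Theta$ are defined by colimits, so we may take all quotients in the derived sense. Then $Y$ becomes the derived blowup of $\Spec(B)$ along $C:=B/^{\mathbb{L}}(f,g)$. By the blowup formula \cite[Theorem~A]{Kha20} and the projective bundle formula, the cofibre of $\K(B)\to\K(Y)$ is $\K(C)$, compatibly with base change. So the cofibre of $\K^c(B)\to\K^c(Y)$ is $\K^c(C)$. The element $t$ is nilpotent in $\pi_0C$, so $\K^c(C)$ is the cofibre of $\K(C)\to\K(C/^{\mathbb{L}}t)$. This map is bijective on $\pi_n$ for $n\leq0$ and surjective on $\pi_1$. Hence $\K^c(C)$ is $2$-connective.
\end{proof}

The first step of the next proof is the known deduction of GAGA for henselian schemes in characteristic $p$ from étale cohomology; see \cite{Dev23}.

\begin{lemma}\label{lem:TC}
For every Laurent square, every prime $p$ and every $i\geq0$, we have $\Theta\big(\Fil^i_{\BMS}\TC(R_\bullet)/p\big)=0$.
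\end{lemma}

\begin{proof}
We may assume that $B=B^h$. Let $\mathcal{G}$ be a torsion étale sheaf on $\Spec(B[\tfrac1t])$, and $\mathcal{G}'$ be its derived pushforward to $Y$. By Gabber's affine analogue of proper base change, and its corollary for proper schemes over a henselian pair \cite{Gab94}, we have
\begin{align*}
R\Gamma_{\et}(B[\tfrac1t],\mathcal{G})&=R\Gamma_{\et}(Y,\mathcal{G}')=R\Gamma_{\et}(Y/t,\mathcal{G}'),\\
R\Gamma_{\et}(R_*,\mathcal{G})&=R\Gamma_{\et}(B_*^h,\mathcal{G}')=R\Gamma_{\et}(B_*/t,\mathcal{G}')\qquad\text{for }*\in\{+,-,0\}.
\end{align*}
Mayer--Vietoris on $Y/t$ then gives $\Theta R\Gamma_{\et}(R_\bullet,\mathcal{G})=0$. Taking for $\mathcal{G}$ the kernel and the cokernel of $p$ on the structure sheaf, we find that $\Theta(R_\bullet/^{\mathbb{L}}p)=0$.

By étale base change, $\Theta$ therefore vanishes on each functor $(\wedge^k\mathbb{L}_{-/\Z})/p$. The functor $\Fil^i_{\BMS}\TC/p$ is built from these by shifts, extensions and limits. Indeed, the BMS filtration is complete \cite[Lemma~2.21]{Bou24}, its graded pieces are fibres of maps between Nygaard-complete complexes, and the Nygaard graded pieces are finite extensions of shifts of $p$-completed wedge powers of the cotangent complex \cite[Remark~5.5.8]{BL22}. Since $\Theta$ commutes with limits, the result follows.
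\end{proof}

\subsection{Induction on Laurent squares}

We call $V\in\mathcal{A}$ \emph{valuative} if, whenever $f,g\in V$ generate an ideal containing a power of $t$, one of them divides the other.

\begin{lemma}\label{lem:valuative}
Let $V$ be valuative, and assume that $t$ is neither invertible nor nilpotent in $V$. After replacing $V$ by its quotient by a nil ideal, there is an ideal $J$ of $V^h$, contained in $I:=\sqrt{tV^h}$, with the following properties.
\begin{enumerate}
\item The ring $V^h[\tfrac1t]$ is henselian local, and $J$ maps isomorphically onto its maximal ideal.
\item The ideal $I/J$ of $V^h/J$ is prime, the localisation at it is a henselian valuation ring, and $I/J$ maps isomorphically onto the maximal ideal of this localisation.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(f,1-f)$ show that $V$ is local. Let $J_0:=\bigcap_nt^nV$. The pairs $(f,t^n)$ show that every $f\notin J_0$ divides a power of $t$. So every $t$-power torsion element lies in $J_0$, and hence has square zero. We may thus assume that $t$ is a nonzerodivisor. Then $tJ_0=J_0$, and no power of $t$ lies in $J_0$. It follows that $J_0$ is prime, and that $V/J_0$ is a valuation ring with fraction field $(V/J_0)[\tfrac1t]$.

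Set $J:=J_0V^h$. The ring $V^h/J$ is local and ind-étale over $V/J_0$. So it is a valuation ring with the same value group \cite[Tag 0ASJ]{Stacks}, and inverting $t$ gives its fraction field. By flatness, $t$ is a nonzerodivisor of $V^h$ and acts bijectively on $J$. Thus $J$ is a maximal ideal of $V^h[\tfrac1t]$. It is henselian because it is contained in $tV^h$, which proves (1). The ideal $I/J$ is a proper radical ideal of a valuation ring. So it is prime, and is unchanged by localising at it. It is also henselian, which proves~(2).
\end{proof}

\begin{proposition}\label{prop:induction}
Let $D$ be a finitary functor from $\mathcal{A}$ to spectra, and $m$ be an integer. Assume that:
\begin{enumerate}
\item $\pi_mD(B)=0$ for every $B\in\mathcal{A}$;
\item $\Theta D(B_\bullet)$ is $(m+2)$-connective for every Laurent square $B_\bullet$;
\item $D(V)$ is $m$-connective for every valuative $V\in\mathcal{A}$.
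\end{enumerate}
Then $\pi_nD(B)=0$ for all $n\leq m$ and all $B\in\mathcal{A}$.
\end{proposition}

\begin{proof}
We use descending induction on $n$. Let $n<m$, and assume that $\pi_{n+1}D=0$. For every Laurent square, both maps
$$\pi_nD(B)\longrightarrow\pi_n\big(D(B_+)\times_{D(B_0)}D(B_-)\big)\longrightarrow\pi_nD(B_+)\oplus\pi_nD(B_-)$$
are injective: the first by (2), and the second because $\pi_{n+1}D(B_0)=0$.

Suppose that $\alpha\in\pi_nD(B)$ is nonzero. Well-order the pairs $(f,g)$ of $B$ whose ideal contains a power of $t$. For each pair in turn, pass to one of the two charts on which $\alpha$ stays nonzero, and take colimits at limit ordinals. As $D$ is finitary, this gives a $B$-algebra in $\mathcal{A}$ on which $\alpha$ is nonzero, and in which one member of each pair divides the other. Repeating this construction countably many times gives a valuative ring on which $\alpha$ is nonzero. This contradicts (3).
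\end{proof}

\section{Completeness of the motivic filtration}

In this section, we prove Theorem~\ref{thm:A}, first rationally and then modulo a prime. We use the following consequence of the bound on the homotopy dimension of the Nisnevich topos.

\begin{theorem}[{\cite[Theorem 3.18]{CM21}}]\label{thm:CM}
Let $F$ be a finitary Nisnevich sheaf of spectra which is $n$-connective on henselian local rings of dimension at most $d$. Then $F$ is $(n-d)$-connective on qcqs schemes of dimension at most $d$.
\end{theorem}

\subsection{Rational coefficients}

\begin{proposition}\label{prop:rational}
Let $A$ be a henselian local ring of dimension at most $d$, and $i>d$. Then $\K^{(i)}(A)$ is $i$-connective.
\end{proposition}

\begin{proof}
For every local ring, $\mathrm{H}^j_{\mot}(A,\Q(i))$ vanishes for $i<j\leq2i$ \cite[Proposition~2.4]{Bou25}. So it suffices to prove that $\K^{(i)}(A)$ has no negative homotopy groups. We use induction on $d$. For $d=0$, this follows from nil-invariance.

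Let $d\geq1$, and let $t$ lie in the maximal ideal of $A$, so that $\dim A[\tfrac1t]\leq d-1$. We apply Proposition~\ref{prop:induction} to $D(B):=\K^{(i)}(B^h,(t))$, with $m=0$. Condition (1) holds because $\K_0(B^h,(t))=0$, as $t$ lies in the Jacobson radical of $B^h$.

For (2), the rings $R_\bullet$ have dimension at most $d-1$ by \eqref{eq:dim}. By the induction hypothesis and Theorem~\ref{thm:CM}, the spectra $\K^{(i)}(R_\bullet)$ are $(i-d+1)$-connective. So $\Theta\K^{(i)}(R_\bullet)$ is $2$-connective. Since $\K^{(i)}$ is a natural summand of $\K_{\Q}$, Lemma~\ref{lem:square}\,(2) shows that $\Theta D(B_\bullet)$ is $2$-connective too.

Condition (3) is clear if $t$ is invertible or nilpotent in $V$. Otherwise, we use Lemma~\ref{lem:valuative}. By nil-invariance, for $n<0$ there is an exact sequence
$$\pi_n\K^{(i)}(V^h,J)\longrightarrow\pi_nD(V)\longrightarrow\pi_n\K^{(i)}(V^h/J,I/J).$$
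By excision, the outer terms are the relative groups of $V^h[\tfrac1t]$ and of a valuation ring, with respect to their maximal ideals. In negative degrees, the relative groups of a local ring agree with its absolute groups. So the first term vanishes by the induction hypothesis, and the last because valuation rings have no negative $K$-groups.

We conclude that $\pi_n\K^{(i)}(A)\to\pi_n\K^{(i)}(A/t)$ is injective for $n<0$. The ring $A/t$ satisfies the same hypotheses as $A$. By iteration and finitariness, $\pi_n\K^{(i)}(A)$ injects into the corresponding group of the residue field, which is zero.
\end{proof}

\subsection{Finite coefficients}

Fix a prime $p$, and set
$$U^i:=\mathrm{fib}\big(\Fil^i\K/p\longrightarrow\Fil^i_{\BMS}\TC/p\big).$$
This is a finitary cdh sheaf by \cite[Proposition~3.26]{Bou24}. In particular, it is invariant under nil ideals.

\begin{lemma}\label{lem:U}
Let $(B,I)$ be a henselian pair, where $B$ is an algebra over a henselian local ring $A$.
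\begin{enumerate}
\item The spectrum $U^0(B,I)$ is $(-1)$-truncated, and $\gr^jU(B,I)$ is $(j-2)$-truncated for all $j\geq0$.
\item If $(B,I)\to(B',I')$ is a map of pairs with $I\cong I'$, then $U^i(B,I)\simeq U^i(B',I')$ for all $i$.
\item If $B$ is a henselian valuation ring with maximal ideal $I$, then $U^i(B,I)=0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $U^0$ and the graded pieces separately.

By \cite[Theorem~A]{CMM21}, the relative connective $K$-theory and the relative $\TC$ of $(B,I)$ agree modulo $p$. Hence
$$U^0(B,I)\simeq\mathrm{fib}\big(\tau_{\leq-1}\K(B)\to\tau_{\leq-1}\K(B/I)\big)/p.$$
This gives (3) for $U^0$. By excision, $\K_{-1}(B,I)$ is a summand of $\K_{-1}(A\ltimes I)$. The latter group vanishes by Drinfeld's theorem \cite[Theorem~3.7]{Dri06}, since $A\ltimes I$ is henselian local. So the displayed fibre is $(-2)$-truncated before reduction modulo $p$, which gives (1). Assertion (2) for $U^0$ is excision for the fibre of the cyclotomic trace \cite{LT19}.

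Let $W(j):=L_{\mathrm{cdh}}\tau^{>j}\F_p(j)^{\syn}$, and let $\mathcal{M}_j$ be the extension by zero of $\mu_p^{\otimes j}$ from the locus where $p$ is invertible. By \cite[Theorem~5.10 and proof of Proposition~5.9]{Bou24}, there is a fibre sequence
$$W(j)[-1]\longrightarrow\gr^jU[-2j]\longrightarrow R\Gamma_{\et}(-,\mathcal{M}_j).$$
The last term takes the same value on $B$ and $B/I$ \cite{Gab94}. So $\gr^jU(B,I)\simeq W(j)(B,I)[2j-1]$. The finitary cdh sheaf $W(j)$ takes values in cohomological degrees greater than $j$, which gives (1). On henselian valuation rings, $W(j)$ agrees with $\tau^{>j}\F_p(j)^{\syn}$. This functor is invariant under quotients by henselian ideals \cite[proof of Proposition~2.7]{Bou25}, which gives (3). For the same reason, if $\mathfrak{p}$ is a prime of a henselian valuation ring $V$, then $W(j)$ inverts both $V\to V/\mathfrak{p}$ and $V_{\mathfrak{p}}\to\kappa(\mathfrak{p})$. Thus $W(j)$ satisfies henselian $v$-excision, and therefore Milnor excision \cite[Theorem~3.3.4]{EHIK21}. This gives (2).
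\end{proof}

For $e\geq0$, consider the following statement.
\begin{enumerate}
\item[$(\mathrm{R}_e)$] For every henselian local ring $(A,\mathfrak{m})$ of dimension at most $e$ and every $i>e$, we have $U^i(A,\mathfrak{m})=0$.
\end{enumerate}

\begin{lemma}\label{lem:connective}
Assume $(\mathrm{R}_e)$, and let $i>e$. Then $\Fil^i\K/p$ is $i$-connective on henselian local rings of dimension at most $e$, and $(i-e)$-connective on all rings of dimension at most $e$.
\end{lemma}

\begin{proof}
For $A$ as in $(\mathrm{R}_e)$, we have $\Fil^i\K(A,\mathfrak{m})/p\simeq\Fil^i_{\BMS}\TC(A,\mathfrak{m})/p$. This spectrum is $i$-connective, because the BMS filtration is complete and $\F_p(j)^{\BMS}(A,\mathfrak{m})$ lies in cohomological degrees at most $j$. The latter is the rigidity theorem of Antieau--Mathew--Morrow--Nikolaus; see \cite[Theorem~2.27]{Bou24}. The spectrum $\Fil^i\K(A/\mathfrak{m})$ is also $i$-connective, as $A/\mathfrak{m}$ is a field. The second assertion follows from Theorem~\ref{thm:CM}.
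\end{proof}

\begin{lemma}\label{lem:key}
Assume $(\mathrm{R}_e)$ and $p>e$. Let $A$ be a henselian local ring and $t\in A$, with $\dim A[\tfrac1t]\leq e$. Then for every Laurent square $B_\bullet$ and every $i\geq e+2$, we have $\Theta U^i(B_\bullet^h,(t))=0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:square}\,(1) and~\ref{lem:TC}, there are equivalences of filtered spectra
$$F^\star:=\Theta U^\star(B_\bullet^h,(t))\simeq\Theta U^\star(R_\bullet)\simeq\Theta\big(\Fil^\star\K(R_\bullet)/p\big).$$
The first description and Lemma~\ref{lem:U}\,(1) show that
\begin{enumerate}
\item[(a)] $F^0$ is $1$-truncated, and $\gr^jF$ is $j$-truncated for all $j\geq0$.
\end{enumerate}
The last description, the bound \eqref{eq:dim} and Lemma~\ref{lem:connective} show that
\begin{enumerate}
\item[(b)] $F^j$ is $(j-e)$-connective for all $j>e$.
\end{enumerate}
The integer $T_{p-2}$ is prime to $p$. So by Theorem~\ref{thm:B}, the projection $\Fil^j\K/\Fil^{j+p-1}\K\to\gr^j\K$ has a natural section after localising at $p$. Hence
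\begin{enumerate}
\item[(c)] the boundary map $\gr^jF\to F^{j+1}[1]$ factors through $F^{j+p-1}[1]$.
\end{enumerate}

Let $n\geq2$ and $j\geq0$. The kernel of $\pi_nF^{j+1}\to\pi_nF^j$ is the image of $\pi_{n+1}\gr^jF$. If $j\leq n$, the latter group is zero by (a). If $j>n$, then $j+p-1\geq n+e+1$, so $\pi_nF^{j+p-1}=0$ by (b), and the image is zero by (c). Thus $\pi_nF^i$ injects into $\pi_nF^0$, which is zero by (a). So $F^i$ is $1$-truncated for every $i$. For $i\geq e+2$, it is also $2$-connective by (b).
\end{proof}

\begin{proposition}\label{prop:modp}
The statement $(\mathrm{R}_d)$ holds whenever $p\geq d$.
\end{proposition}

\begin{proof}
The statement $(\mathrm{R}_0)$ holds by nil-invariance. We assume $(\mathrm{R}_e)$, with $p>e$, and prove $(\mathrm{R}_{e+1})$. Let $(A,\mathfrak{m})$ be henselian local of dimension at most $e+1$, and let $t\in\mathfrak{m}$ and $i\geq e+2$. Then $\dim A[\tfrac1t]\leq e$.

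We apply Proposition~\ref{prop:induction} to $D(B):=U^i(B^h,(t))$, with $m=i+1$. The spectra $D(B)$ are $i$-truncated by Lemma~\ref{lem:U}\,(1), which gives condition (1). Condition (2) is Lemma~\ref{lem:key}. For (3), we show that $D(V)=0$ when $V$ is valuative. This is clear if $t$ is invertible or nilpotent in $V$. Otherwise, nil-invariance and Lemma~\ref{lem:valuative} give a fibre sequence
$$U^i(V^h,J)\longrightarrow D(V)\longrightarrow U^i(V^h/J,I/J).$$
By Lemma~\ref{lem:U}\,(2), the first term is $U^i(V^h[\tfrac1t],J)$, which vanishes by $(\mathrm{R}_e)$ and \eqref{eq:dim}. The last term vanishes by Lemma~\ref{lem:U}\,(2) and (3).

Hence $D(A)=0$, that is, $U^i(A)\simeq U^i(A/t)$. By iteration and finitariness, $U^i(A)\simeq U^i(A/\mathfrak{m})$.
\end{proof}

\subsection{Proof of the main results}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $A$ be a henselian local ring of dimension at most $d$, and set $E^i:=\Fil^i\K(A)[\tfrac1N]$ for $i>d$. The spectrum $E^i_{\Q}$ is $i$-connective by Proposition~\ref{prop:rational}. A prime $p$ which does not divide $N$ satisfies $p\geq d$, so $E^i/p$ is $i$-connective by Proposition~\ref{prop:modp} and Lemma~\ref{lem:connective}. For $n\leq i-2$, the group $\pi_nE^i$ is therefore both torsion and torsionfree, hence zero.

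Applied to $i+1$, this shows that $\pi_{i-1}E^{i+1}=0$. So $\pi_{i-1}E^i$ injects into $\mathrm{H}^{i+1}_{\mot}(A,\Z(i))[\tfrac1N]$. This group vanishes for every local ring, since $i\geq1$ \cite[Corollary~2.10]{Bou25}. Thus $E^i$ is $i$-connective for all $i>d$.

By Theorem~\ref{thm:CM}, the spectrum $\Fil^i\K(X)[\tfrac1N]$ is then $(i-d)$-connective for all $i>d$. This implies completeness and strong convergence. The two vanishing statements follow by passing to graded pieces.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
(1) By Theorem~\ref{thm:A}, the spectrum $\Fil^{r+1}\K(X)[\tfrac1N]$ is $(n+1)$-connective. If $X$ is noetherian, this holds integrally, by Theorem~\ref{thm:Bouis}\,(1) and motivic Weibel vanishing \cite[Theorem~3.27]{Bou25}. It remains to apply $\pi_n$ to Theorem~\ref{thm:B} with $i=0$.

(2) By Theorem~\ref{thm:A}, the Nisnevich stalks of $\Z/p^k(i)^{\mot}$ on $X$ lie in degrees at most $i$. So the map $L_{\mathrm{Nis}}\tau^{\leq i}\Z/p^k(i)^{\mot}\to\Z/p^k(i)^{\mot}$ is an equivalence on stalks, and hence on $X$ by Theorem~\ref{thm:CM}. Finally, $\tau^{\leq i}\Z/p^k(i)^{\mot}\simeq\tau^{\leq i}\Z/p^k(i)^{\syn}$ \cite[Theorem~D\,(4)]{Bou24}.
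\end{proof}

We finish with an algebraic version of Taylor's acyclic compactum with nonzero $K$-theory \cite{Tay75}. It shows that a bound on the motivic complexes alone does not imply completeness.

\begin{example}[Failure of completeness in infinite dimension]\label{ex:Taylor}
Let $p$ be an odd prime, and $\ell\neq p$ be another prime. For a finite simplicial complex $S$, let $\F_\ell[S]$ be the quotient of the polynomial ring on the vertices of $S$ by the relation $\sum x_v=1$ and by the monomials whose support is not a simplex. Let $E$ be either $\K[\tfrac1\ell]$ or $\Z[\tfrac1\ell](i)^{\mot}$. On $\F_\ell$-schemes, $E$ is a finitary $\mathbb{A}^1$-invariant cdh sheaf \cite{EM23,BEM25}. Descent for the closed cover by simplices gives $E(\F_\ell[S])\simeq E(\F_\ell)^S$, naturally in $S$.

Let $M$ be a mod $p$ Moore space with an Adams map $\Sigma^{2p-2}M\to M$, which is an equivalence on complex $K$-theory \cite{Ada66}. By simplicial approximation, its suspensions are realised by simplicial maps $S_{k+1}\to S_k$ of finite complexes, with $S_k\simeq\Sigma^{k(2p-2)}M$. Set $R:=\mathrm{colim}_k\,\F_\ell[S_k]$.

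The transition maps are null on reduced chain complexes, for degree reasons. So
$$\Z[\tfrac1\ell](i)^{\mot}(\F_\ell)\simeq\Z[\tfrac1\ell](i)^{\mot}(R)\qquad\text{for all }i.$$
The cofibre $C$ of $\Fil^i\K(\F_\ell)[\tfrac1\ell]\to\Fil^i\K(R)[\tfrac1\ell]$ is therefore independent of $i$. Taking $i=0$, it is the colimit of the spectra of pointed maps from $S_k$ to $\K(\F_\ell)$. By Quillen's computation, $\K(\F_\ell)\to L_{K(1)}\K(\F_\ell)$ is an isomorphism on mod $p$ homotopy in large degrees. So we may replace $\K(\F_\ell)$ by its $K(1)$-localisation in this colimit, after which the transition maps are equivalences. Thus $C$ is a shift of $L_{K(1)}\K(\F_\ell)/p$, which is nonzero. It follows that $\Fil^\star\K(R)/p$ is not complete. Hence neither is $\Fil^\star\K(R)[\tfrac1N]$, for any integer $N$ prime to $p$.
\end{example}

\end{document}
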